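# The Competitive Limit of Demand Manipulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether competition protects consumers from targeted persuasive advertising. Firms post prices and can raise each consumer's valuation at a convex cost. Markups have a positive floor that depends on neither the number of firms nor the distribution of tastes. We then characterize all equilibrium outcomes of markets that would, without manipulation, become perfectly competitive. Profits vanish, but prices stay above cost. Each consumer's price follows a law from an explicit family determined by the cost of persuading her, although no firm price discriminates. A simple test identifies, up to a knife-edge, the restrictions on advertising that restore marginal-cost pricing.

## 1 Introduction

Sellers can now persuade consumers one at a time. Dai and Koh (2024) model this as the ability to move each individual valuation at a cost. They show that a monopolist with this ability can raise its price well above the level that uniform advertising supports.

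The usual response to such a finding is that the harm comes from monopoly. A consumer with many close substitutes should be safe, because some rival will offer her an equally good product at cost. Whether this response is right decides whether manipulation can be left to competition policy. Does competition eliminate the markup that manipulation creates? If not, what replaces marginal-cost pricing, and which regulations bring it back?

We answer these questions by giving the technology of Dai and Koh to any number of competing firms. Valuations may have any joint distribution, and consumers may differ in how easily they are persuaded. The results cover every equilibrium, including mixed and asymmetric ones.

**Example 1.** There are $n$ products with zero production cost. Valuations are independent and uniform on $[0,1]$. Raising a valuation by $d$ costs $ad^2/2$. With $n=1$ and $a=4$ this is the leading example of Dai and Koh. The monopoly price is then $1/2$ without advertising, $4/7$ with uniform advertising, and about $0.82$ with targeting. Now let $n$ grow.

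**No advertising.** The prices consumers pay converge to zero.

**Uniform advertising.** They again converge to zero, provided $a>1/2$. A small firm will not pay to persuade a whole population of which few will buy.

**Targeted advertising.** The average price paid is at least $1/(8a)$ for every $n$. In the limit it lies between $1/(4a)$ and $1/(3a)$. Each consumer buys a product essentially as good as her favorite, and firms spend their whole revenue on persuading her. The same interval applies to homogeneous goods and to firms spaced around a circle. If $a<1/4$, consumers pay more on average than any product was initially worth to them. ◊

**Outline of contribution.** There are three main results.

**A floor on markups.** In every market, industry revenue net of production cost is at least a positive constant that depends only on the advertising technology (Theorem 1). This holds whether advertising is private or is publicly chosen before prices.

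**The competitive limit.** Our main result (Theorem 2) concerns *thick* markets, in which most consumers have many products close to their favorite. We identify the full set of limiting equilibrium outcomes. The market separates into one contest per consumer, even though each firm charges everyone the same price. The range of prices a consumer can expect is set by her own susceptibility, so skeptical consumers do not protect susceptible ones.

**Regulation.** Up to a knife-edge, a restriction on advertising restores competitive prices exactly when manipulation would be unprofitable against free, unadvertised copies of all products (Theorem 3). In Example 1 this gives an exact threshold for how informative consumer data may be.

**Related literature.** The classic analyses of persuasive advertising use a scalar advertising level (Dorfman and Steiner, 1954; Dixit and Norman, 1978). So do the oligopoly models of Bloch and Manceau (1999), Chioveanu (2008), and Chen, Joshi, Raju, and Zhang (2009). Sutton (1991) shows that sufficiently effective mass advertising keeps a market concentrated. Targeting defeats competition for every technology we consider, and it requires no concentration. Theorem 3 extends the logic of Sutton's escalation argument to arbitrary limits on targeting.

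Without advertising, large-market markups depend on the tails of the taste distribution (Perloff and Salop, 1985; Gabaix et al., 2016). Markups can also persist when firms must pay to reach consumers (Butters, 1977; Anderson, Baik, and Larson, 2015), when they obfuscate (Spiegler, 2006), or when they choose costly quality distributions (Whitmeyer, 2026). Hwang, Kim, and Boleslavsky (forthcoming) study competition in flexible *informative* advertising. Our consumers see every price for free, and firms condition persuasion on an arbitrary pre-existing demand system.

The limit laws come from contest theory. With one consumer and identical products, our game is a contest in sunk quality and price of the kind studied by Che and Gale (2003). The break-even curve used below is theirs. The asymmetric equilibria, and the arguments about atoms and gaps in Lemma 2, follow Baye, Kovenock, and de Vries (1996). What is new is that every equilibrium of every thick market reduces to these contests. This does not follow from the one-consumer case, because a firm's single price ties together its contests for different consumers. Our technique of summing deviations across firms is borrowed from smoothness arguments (Roughgarden, 2015).

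**Organization.** Section 2 gives the model. Section 3 establishes the floor, and Section 4 characterizes the limit. Section 5 treats prices and welfare, Section 6 treats regulation, and Section 7 concludes. Proofs are in the appendices.

## 2 Model

**Initial valuations.** There are $n\ge1$ single-product firms and a unit mass of consumers with unit demand. Production is costless, so prices are markups. A consumer $\omega=(\theta,x,\ell)$ has:

- a susceptibility $\theta$ in a compact metric space $\Theta$;
- valuations $x\in[0,1]^n$;
- a payoff-irrelevant label $\ell$, independent and uniform on $[0,1]$.

A *market* is a number $n$ and an arbitrary distribution $\mu$ of $(\theta,x)$. Write $x^*=\max_i x_i$.

**Advertising technology.** A firm that moves a consumer's valuation of its product from $x$ to $y$ pays $c_\theta(x,y)$, whether or not she buys. We set $c_\theta(x,y)=0$ for $y\le x$. The technology is held fixed as the market varies.

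**Assumption 1.**

(i) **Smoothness.** $c$ and $\partial c/\partial y$ are jointly continuous in $(\theta,x,y)$.

(ii) **Convexity.** $c_\theta(x,\cdot)$ is strictly convex on $[x,\infty)$, and $\partial c/\partial y\to\infty$ uniformly as $y\to\infty$.

(iii) **Head starts help.** $c_\theta(x,y)>c_\theta(x',y)$ whenever $x<x'\le y$.

(iv) **Log-concavity.** $c_\theta(x,\cdot)$ is log-concave on $(x,\infty)$.

For a single $\theta$, parts (i)–(iii) follow from the assumptions of Dai and Koh. Part (iv) is additional, and Theorems 1 and 3 do not use it. Every power cost $a(y-x)^\gamma/\gamma$ with $\gamma>1$ satisfies all four parts. Fix $\bar p\ge1$ such that $c_\theta(x,y)>y$ whenever $y>\bar p$.

**Timing.** Firms move simultaneously and may randomize independently. Firm $i$ chooses one price $p_i\ge0$ and an *advertising plan*, which assigns each consumer a possibly random final valuation $y_i\ge x_i$. The consumer buys a product that maximizes $y_i-p_i$ if the maximum is nonnegative. Ties go to the highest price, then to the lowest index. *Equilibrium* means Nash equilibrium.

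Equivalently, firms advertise first and price later without seeing their rivals' personalized messages. For $n=1$ this is the producer-optimal problem of Dai and Koh.

**Proposition 1.** *Every market has an equilibrium.*

**Welfare metric.** Let $R$ be expected industry revenue, $C$ expected advertising expenditure, and $\Pi=R-C=\sum_i\Pi_i$ expected profit. Following Dai and Koh, a buyer's *ex-ante* surplus is $x_i-p_i$ and her *ex-post* surplus is $y_i-p_i$.

**Notation.** For a given consumer, let $k(d)=c_\theta(x^*,x^*+d)$ be the cost of raising her top valuation by $d$. For $w>0$ define
$$
\delta(w)=(k')^{-1}(w),\qquad \rho(w)=\frac{k(\delta(w))}{w},\qquad \sigma(w)=\delta(w)-\rho(w),
$$
and set all three to zero at $w=0$. They are jointly continuous in $(\theta,x^*,w)$.

To interpret them, consider a firm that wins this consumer with probability $w$. The cheapest way to attract her uses the shift $\delta(w)$. The price $\rho(w)$ just covers the cost of that shift, and $\sigma(w)$ is what she perceives as her net gain.

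## 3 A floor on markups

**Theorem 1.**

(i) *There is $r>0$, depending only on the technology, such that $R\ge r$ in every equilibrium of every market. If $c_\theta(x,y)=k(y-x)$ for a common function $k$, one can take*
$$r=\int_0^1k(\sigma(w))\,dw .$$
*The same bounds hold in every equilibrium of the game in which plans are chosen and publicly observed before prices.*

(ii) *Let $c_\theta(x,y)=a(y-x)^\gamma/\gamma$ and $\beta=1-1/\gamma$. In every equilibrium of the simultaneous game, the average price per sale is at least $\beta^{1/\beta}\rho(1)$.*

If revenue were small, firms could afford little advertising. Each firm could then give a small push to the consumers who like it best and charge them part of it. The push has second-order cost and earns first-order revenue. Since every consumer has a favorite, these gains add up to an amount that does not shrink with $n$. The deviation uses only one bit of data about each consumer.

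The bound in part (ii) is close to the best possible. By Theorem 2, the average price can approach $\beta\rho(1)$. The bound is half of this for quadratic costs, and the ratio tends to one as $\gamma\to\infty$.

## 4 The competitive limit

**Definition 1.** A sequence of markets is *thick* if, for every $g>0$ and every integer $K$, the mass of consumers with at least $K$ products satisfying $x_i\ge x^*-g$ tends to one.

As $n\to\infty$, this holds for homogeneous goods, for i.i.d. valuations, and for products that fill a compact characteristics space on which utility is continuous. Without manipulation, $R\to0$ along every thick sequence. This is a special case of Theorem 3 below.

**Definition 2.** For a nondecreasing function $m:(0,1]\to\{2,3,\dots,\infty\}$, let
$$
\Gamma_m(w)=\exp\left(-\int_w^1\frac{m(v)}{m(v)-1}\,\frac{dv}{v}\right),
$$
where the ratio is $1$ if $m(v)=\infty$. Let $\mathcal G$ be the set of these distribution functions on $[0,1]$, with the weak topology. A consumer's *contest outcome* for $\Gamma\in\mathcal G$ is the law of
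$$
\big(x^*,\ \rho(w),\ x^*+\delta(w)\big),\qquad w\sim\Gamma .
$$

Here $m(w)$ is the number of firms that contend for the consumer at intensity $w$. Every $\Gamma\in\mathcal G$ satisfies $w^2\le\Gamma(w)\le w$. The two extremes correspond to two contenders and to infinitely many.

A consumer's *equilibrium outcome* is the law of $(x_i,p_i,y_i)$ for the product she buys, with no purchase recorded as an isolated point. Distances between laws are Prokhorov distances.

**Theorem 2.** *Take any thick sequence of markets and any equilibrium of each.*

(i) **Profits vanish.** *$\Pi\to0$.*

(ii) **Every consumer faces a contest.** *For every $\eta>0$, the mass of consumers whose equilibrium outcome is within $\eta$ of one of their contest outcomes tends to one.*

(iii) **Every contest outcome occurs.** *Conversely, fix any distribution on $\Theta\times[0,1]\times\mathcal G$. There is a thick sequence with equilibria in which every consumer receives a contest outcome and the population distribution of $(\theta,x^*,\Gamma)$ converges to the given one.*

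The proof has three parts.

**Idle firms discipline the winner.** If the winning offer to a consumer could be beaten at a profit, each of her many near-favorites could beat it. The sum of their gains would exceed industry revenue. So in the limit no offer is profitable against the field of all firms.

**Active firms earn nothing.** This is the main difficulty. An active firm does not compete against itself, so it faces a weaker field than an idle firm does. With one consumer, its most aggressive offer would earn zero, and indifference would extend this to all its offers. With many consumers, a firm is indifferent across prices only *in the aggregate*. It might earn rents from some consumers at one price and from others at another.

We rule this out with a single-crossing property. Near the top of its price distribution, a firm earns little per sale from every consumer at once. Sustaining a positive profit at the price with upper-tail probability $t$ would require sales of order $1/t$. Since $\int_0^1 dt/t$ diverges and total sales are at most one, profits must vanish.

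**The contests separate.** Once profits vanish, no consumer can subsidize another. Each sale must then break even at the best combination of price and persuasion for that buyer. Firms that draw high prices pursue susceptible consumers, and firms that draw low prices serve skeptical ones.

## 5 Prices and welfare

**Proposition 2.** *Along any thick sequence, the following hold.*

(i) **Prices.** *Up to an error that vanishes in probability, a consumer's expected payment lies in*
$$
\left[\int_0^1\rho(w)\,dw,\ \int_0^1 2w\,\rho(w)\,dw\right],
$$
*and her expected ex-ante surplus is $x^*$ minus that payment. Both endpoints can occur.*

(ii) **Taxes.** *Multiplying advertising costs by $\lambda$ replaces $\rho(w)$ by $\rho(w/\lambda)$. Both endpoints are nonincreasing in $\lambda$ and tend to zero as $\lambda\to\infty$.*

(iii) **Personalized prices.** *The set of limiting consumer outcomes is unchanged if firms may charge each consumer a different price.*

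Under quadratic costs with coefficient $a_\theta$, the interval is $[1/(4a_\theta),\,1/(3a_\theta)]$. Cheaper persuasion therefore raises prices without bound, while a tax on advertising lowers them. A ban on personalized prices has no effect on the limit set, because personalized advertising already sorts consumers across posted prices.

Under the ex-ante measure the whole markup is a social loss. It leaves match quality unchanged and yields no profit. Under the ex-post measure the consumer gains $\int\sigma\,d\Gamma$ relative to a competitive market without advertising. This is positive but less than the efficient gain $\sigma(1)=\max_d[d-k(d)]$. The case for regulation therefore depends on the welfare measure.

## 6 Regulation

A *regime* gives each firm a set of permitted plans, which includes not advertising. This covers bans on targeting, caps on persuasion, and limits on data. For $\lambda>0$ define the *capture value*
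$$
\Lambda(\lambda)=\sup\Big\{\mathbb E\big[\max_i\,p_i\mathbf 1\{y_i-p_i\ge x^*\}\big]-\lambda C\Big\},
$$
where the supremum is over prices in $[0,\bar p]$ and permitted plans. It is the profit of a single owner of all the products, with advertising costs scaled by $\lambda$, when unadvertised copies of every product are available for free. Computing it involves no equilibrium analysis.

**Theorem 3.** *Take any thick sequence of markets, with any regimes and any equilibria.*

(i) *If $\Lambda(\lambda)\to0$ for some $\lambda<1$, then $R\to0$.*

(ii) *If $R\to0$, then $\Lambda(1)\to0$.*

Since $\Lambda$ is nonincreasing, there is a critical $\lambda^*\in[0,\infty]$ above which it vanishes and below which it does not. Markups vanish along every sequence of equilibria if $\lambda^*<1$, and along none if $\lambda^*>1$.

To apply the test, return to Example 1. Suppose each firm's shift $y_i-x_i$ may depend only on a finite-valued signal about the consumer. Suppose also that the probability of each signal value varies across valuation vectors by a factor of at most $L\ge1$. This is local differential privacy, and $L=1$ is a ban on targeting. Equilibria exist in these regimes (Appendix C).

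**Proposition 3.** *In Example 1, if $L<2a$, then $R\to0$ for all such signals and all equilibria. If $L>2a$, there are such signals for which $R$ is bounded away from zero in all equilibria.*

The permissible amount of data thus shrinks as persuasion becomes cheaper. Once $a<1/2$, even a ban on targeting fails, and restoring competitive prices requires taxing or limiting persuasion itself.

## 7 Discussion

Competition eliminates the profit from manipulation, but consumers continue to pay for the manipulation itself. In a thick market, marginal-cost pricing gives way to a markup set by the cost of persuading each buyer.

Three questions remain open. We do not know whether $\int_0^1\rho(w)\,dw$ is the exact floor in markets that are not thick. We do not know whether Theorem 2 holds without log-concavity. Finally, when plans are public before prices are set, we have proved a floor but have not characterized the limit.

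## Appendix A: Proofs of results in Sections 3 and 4

### A.1 Outline and preliminaries

Lemma 1 reduces best responses to individual consumers, and Lemma 2 shows that contested consumers have at least two contenders. Both hold in every market. Lemma 3 formalizes the discipline imposed by idle firms. Lemmas 4 and 5 bound profits. Lemma 6 identifies the limit.

Fix a consumer $\omega$. Firm $i$'s *score* is $s_i=y_i-p_i-x^*$, and the outside option has score $s_0=-x^*$. A *bid* is a pair $(p,s)$. It costs firm $i$ the amount $k_i(s+p)$, where
$$k_i(d)=c_\theta(x_i,x^*+d)\ge k(d).$$
Given $\omega$, the scores are independent. Let $G_j$ be the distribution function of $s_j$, and put
$$
S=\max_{0\le j\le n}s_j,\qquad G=\prod_{j=0}^nG_j,\qquad W_i=\prod_{j\ne i}G_j,
$$
$$
V_i(p,\omega)=\sup_s\,[\,pW_i(s)-k_i(s+p)\,]\ge0 .
$$

For $w>0$,
$$
\max_{p\in\mathbb R}\,[\,pw-k(s+p)\,]=w(\sigma(w)-s),\tag{1}
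$$
and the unique maximizer is $p=\delta(w)-s$. The function $\sigma(w)=\max_d[d-k(d)/w]$ is strictly increasing and unbounded. Let $b=\sigma^{-1}$ on $[0,\infty)$, and let $b=0$ on $(-\infty,0)$. Then $b(s)$ is the smallest winning probability at which the score $s$ can break even. By (1),
$$
k(s+p)\ge p\,b(s)\quad\text{for all }p\ge0.\tag{2}
$$
For $s\ge0$, equality holds only at $p=\rho(b(s))$.

**Lemma 1.** *In equilibrium:*

(a) *$\int V_i(p,\omega)\,d\omega\le\Pi_i$ for every $p$, with equality for almost every price that firm $i$ posts.*

(b) *Almost surely, firm $i$'s bid $(p,s)$ and its winning probability $w$ satisfy $pw-k_i(s+p)=V_i(p,\omega)$. Moreover, $w=W_i(s)$ if $p>0$, $y_i\le\bar p$, and $p\le\bar p$ if $w>0$.*

(c) *Almost surely, a bid with $s>0$ has $0<p\le\bar p$ and*
$$p\,b(s)\le k(s+p)\le k_i(s+p)\le pW_i(s).$$

*Proof.* A score $s$ wins with probability at most $W_i(s)$. Any higher score wins with probability at least $W_i(s)$. By continuity of cost, $V_i(p,\omega)$ is therefore the supremum of the profits attainable from $\omega$ at price $p$. Rational shifts suffice, so nearly optimal shifts can be chosen measurably. This gives (a) and the first equality in (b).

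Since $V_i\ge pW_i(s)-k_i(s+p)$, we get $w=W_i(s)$ when $p>0$. If $w=0$, the firm spends nothing, so $y_i\le1$. If $w>0$, then $c_\theta(x_i,y_i)\le p\le y_i$, so $p\le y_i\le\bar p$. For (c), a positive score has positive cost, so $pw>0$. Now apply (b) and (2). ∎

In particular $\Pi\le R\le\bar p$. From now on we discard the null sets of consumers and bids on which Lemma 1 fails.

### A.2 Proof of Theorem 1

**Part (i).** Let $\underline k(d)$ and $\bar k(d)$ be the minimum and maximum of $c_\theta(x,x+d)$ over $(\theta,x)$. Then $\underline k(d)>0$ for $d>0$, and $\bar k(d)=o(d)$ as $d\downarrow0$. Let $D=\max_jy_j-x^*\ge0$, evaluated in equilibrium. Then $C\ge\mathbb E\,\underline k(D)$.

Assign each consumer to one of her favorite firms. Fix $s>0$ and $p\ge0$. Let firm $i$ deviate by shifting its assigned consumers by $s+p$, leaving the others alone, and charging $p$. Rivals' prices are nonnegative, so it wins an assigned consumer whenever $D<s$. This remains true if rivals see the plan before they price. Summing over firms,
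$$
\Pi\ge p\,\mathbb P(D<s)-\bar k(s+p).\tag{3}
$$
Choose $s=p>0$ with $\bar k(2p)\le p/4$. Either $\mathbb P(D<p)\ge1/2$, in which case $\Pi\ge p/4$, or $C\ge\underline k(p)/2$. Since $\Pi$ and $C$ are nonnegative, this gives $r$.

Now let $k$ be common, and let $D_w$ be the $w$-quantile of $D$. Suppose $D_w<\sigma(w)$. In (3), take $p=\delta(w)-D_w$ and let $s\downarrow D_w$. By (1),
$$
\Pi\ge w(\sigma(w)-D_w)\ge k(\sigma(w))-k(D_w),
$$
because $k'\le w$ on $[0,\delta(w)]$. The outer inequality is trivial if $D_w\ge\sigma(w)$. Integrating over $w$ gives $\Pi+C\ge\int_0^1k(\sigma(w))\,dw$.

**Part (ii).** Write $d=y_i-x_i$. A firm can raise its price and all its shifts by the same small amount without losing sales. Hence, at almost every posted price, it satisfies the Dorfman–Steiner inequality
$$\mathbb E[w\mid p]\le\mathbb E[k'(d)\mid p].$$
For power costs, $k'(d)=(k(d)/\rho(1))^\beta$. Lemma 1 gives $k(d)\le pw$. Therefore
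$$
\mathbb E[w\mid p]\le(p/\rho(1))^\beta\,\mathbb E[w^\beta\mid p].
$$
So no sales occur at price zero. At positive prices, $w=W_i(s)\ge G(s)$. Dividing by $(p/\rho(1))^\beta$, integrating over prices, and summing over firms gives
$$
\mathbb E\big[(\rho(1)/p)^\beta;\ \text{sale}\big]\le\mathbb E\big[G(S)^{\beta-1};\ \text{sale}\big],
$$
where $p$ is now the price paid.

Suppose a given consumer buys with probability $q$. She fails to buy only when $S$ takes its lowest possible value, and $G(S)$ is at least the quantile rank of $S$. Her contribution to the right side is therefore at most $\int_{1-q}^1u^{\beta-1}du\le q/\beta$. Thus $\mathbb E[(\rho(1)/p)^\beta\mid\text{sale}]\le1/\beta$. Jensen's inequality finishes the proof. ∎

### A.3 Proof of Theorem 2

**Lemma 2.** *Each $G_i$ is continuous on $(0,\infty)$. If $s>0$ and $G(s)<1$, at least two firms have $W_i(s)\ge b(s)$. Consequently $G(s)\ge b(s)^2$ on $(0,\sigma(1)]$.*

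*Proof.* Suppose $G_i$ has an atom of size $\alpha$ at $s>0$. By Lemma 1(c), $W_i(s)>0$. No rival has an atom at $s$. Otherwise the two would tie for the top score with positive probability and one would lose, contradicting Lemma 1(b).

A rival's bid with score in $(s/2,s)$ has price in $[k(s/2),\bar p]$. Moving that score to $s$ raises $W_j$ by at least $\alpha W_i(s)$. The extra cost vanishes uniformly as the score approaches $s$. So no rival bids in some interval $(s-\eta,s]$ with $\eta<s$. But then firm $i$ gains by lowering its score, a contradiction.

Now let $s>0$ with $G(s)<1$, and fix any firm $i$. Put
$$s'=\sup\{t\ge s:\ G_j(t)=G_j(s)\text{ for all }j\ne i\}.$$
Firm $i$ does not bid in $(s,s']$, since the score $s$ is as effective and cheaper. Hence $s'<\infty$, and every $G_j$ takes the same value at $s$ and $s'$. Some $j\ne i$ has bids decreasing to $s'$. By Lemma 1(c),
$$W_j(s)=W_j(s')\ge b(s')\ge b(s).$$
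Repeating the argument with $j$ in place of $i$ gives a second such firm $j'$. Finally, $G\ge W_jW_{j'}$. ∎

**Lemma 3.** *For each $\eta\in(0,1)$ there are $g>0$ and $B<\infty$, depending only on $\eta$ and the technology, with the following property. Let $N_\eta(\omega)$ be the number of firms with $x_i\ge x^*-g$ and $\sup_s[W_i(s)-b(s)]>\eta$. Then $\mathbb E N_\eta\le B\,\Pi$.*

*Proof.* Suppose $u=W_i(s)>b(s)+\eta$. We may take $s\ge0$, and then $s<\sigma(u-\eta)$. By (1), the price $p=\delta(u)-s\in(0,\delta(1)]$ gives
$$pu-k(s+p)\ge\eta\,[\sigma(u)-\sigma(u-\eta)].$$
By compactness, the right side is at least some $2h>0$, uniformly in $(\theta,x^*)$ and $u\in[\eta,1]$.

By uniform continuity there are a finite grid $\mathcal P$ and a number $g>0$ such that, when $x_i\ge x^*-g$, rounding $p$ to $\mathcal P$ and replacing $k$ by $k_i$ loses at most $h$. Hence
$$hN_\eta(\omega)\le\sum_i\sum_{p\in\mathcal P}V_i(p,\omega).$$
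Integrate and apply Lemma 1(a). ∎

**Lemma 4 (single crossing).** *Let $(p,s)$ and $(p',s')$ be equilibrium bids of firm $i$ for the same consumer, with $0<p'\le p$ and $s'\ge s$. Then*
$$V_i(p,\omega)/p\le W_i(s')-b(s').$$

*Proof.* Let $f(z)=k_i(z+p')/p'$ and $h(z)=k_i(z+p)/p$. Both are at least $b(z)$ by (2). We have $V_i(p,\omega)/p=W_i(s)-h(s)$. Optimality of $s'$ at price $p'$ gives
$$W_i(s)-f(s)\le W_i(s')-f(s').$$
If $h(s)\ge f(s)$, the claim follows.

Otherwise $f(s)>h(s)\ge0$. On $[s,s']$, the function $f$ is nondecreasing, and $h/f$ is nonincreasing by log-concavity. So $f-h=f\,(1-h/f)$ is nondecreasing there. Adding $f(s)-h(s)\le f(s')-h(s')$ to the last display gives
$$W_i(s)-h(s)\le W_i(s')-h(s')\le W_i(s')-b(s').\qquad∎$$

Define $\varepsilon(\omega)=\sup_s[G(s)-b(s)]\in[0,1]$ and $Z=\mathbb E[\varepsilon\,(1+\log(1/\varepsilon))]$, where the integrand is zero at $\varepsilon=0$.

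**Lemma 5 (profit bound).** *For every $\tau\in(0,1)$,*
$$\Pi\,\log(1/\tau)\le4\bar p+2\bar pZ/\tau .$$

*Proof.* Let $\zeta(s)=\min\{1,\varepsilon/G(s)\}$, with $\zeta=1$ where $G=0$. Then $G-b\le\zeta G\le\zeta W_i$. Since $G=W_iG_i$,
$$
W_i-b\le W_i\,(1-G_i+\zeta).\tag{4}
$$

Fix a firm with $\Pi_i>0$. Its price is almost surely positive. Rank its price and its score from the top, splitting atoms by independent randomization. This gives variables $T$ and $U$, each uniform on $(0,1)$ given $\omega$, such that:

- $p$ is a nonincreasing function of $T$, and this function does not depend on $\omega$;
- $s$ is a nonincreasing function of $U$, and $1-G_i(s)\le U$.

Write $V=V_i(p,\omega)$, $w=W_i(s)$, $\zeta=\zeta(s)$, and $e=w\,(U+\zeta)$. Let primes denote an independent draw for the same consumer, and let $\mathbb E'$ average over that draw. By Lemma 4 and (4), $V\le\bar p\,e$. For the same reason, $V\le\bar p\,e'$ whenever $T'>T$ and $U'<U$.

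If $U\le2T$, the first bound gives $V\le\bar p\,w\,(2T+\zeta)$. If $U>2T$, the second bound applies on the event $\{T'>T,\ U'<2T\}$, which has probability at least $2T-T=T$. In both cases,
$$
\frac VT\le\bar p\,w\Big(2+\frac\zeta T\Big)+\frac{\bar p}{T^2}\,\mathbb E'\big[e'\,\mathbf 1\{U'<2T\}\big].
$$
Take expectations on the event $\{T>\tau\}$, given $\omega$. For the last term, use
$$
e'\int_{\max\{\tau,U'/2\}}^\infty\frac{dt}{t^2}=\frac{w'(U'+\zeta')}{\max\{\tau,U'/2\}}\le w'\Big(2+\frac{\zeta'}\tau\Big).
$$
The result is
$$
\mathbb E\big[V/T;\ T>\tau\mid\omega\big]\le2\bar p\;\mathbb E\big[w\,(2+\zeta/\tau)\mid\omega\big].
$$
Now integrate over $\omega$. By Lemma 1(a), the left side becomes $\Pi_i\log(1/\tau)$. Sum over firms. At most one firm wins each consumer, so
$$\Pi\log(1/\tau)\le2\bar p\,\big(2+\mathbb E\,\zeta(S)/\tau\big).$$
Given $\omega$, the variable $G(S)$ stochastically dominates a uniform variable. Hence
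$$\mathbb E[\zeta(S)\mid\omega]\le\int_0^1\min\{1,\varepsilon/u\}\,du=\varepsilon\,(1+\log(1/\varepsilon)).\qquad∎$$

**Proof of part (i).** Fix $\eta$, and take $g$ and $B$ from Lemma 3. Since $W_i\ge G$, a consumer with $\varepsilon>\eta$ and $K$ products within $g$ of her favorite has $N_\eta\ge K$. Such consumers have mass at most $B\bar p/K$. By thickness, $\varepsilon\to0$ in probability, so $Z\to0$. Lemma 5 gives $\limsup\Pi\le4\bar p/\log(1/\tau)$ for every $\tau$. Let $\tau\downarrow0$. ∎

Call firm $i$ a *contender* for $\omega$ if $G_i(0)<1$. Let $\hat g(\omega)$ be the largest value of $x^*-x_i$ among contenders, or zero if there are none. Let
$$\hat\varepsilon(\omega)=\max_i\sup_s[W_i(s)-b(s)].$$

**Lemma 6.** *Take any sequence of consumers, each in an equilibrium of some market, with $\hat g\to0$ and $\hat\varepsilon\to0$. Then the distance from each consumer's equilibrium outcome to her set of contest outcomes tends to zero.*

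*Proof.* It suffices to prove this along a subsequence of any given subsequence. So assume that $(\theta,x^*)$ converges. Note that $\hat\varepsilon<1$ forces $n\ge2$.

*Step 1: the terms of sale.* We have $\mathbb P(S\le0)=G(0)\le\hat\varepsilon$. If $S>0$, the consumer buys from a contender. By Lemma 1(c), $S\le\sigma(1)$ and the price satisfies
$$k(S+p)\le p\,b(S)+\bar p\,\hat\varepsilon .$$
Every limit point of such pairs $(S,p)$ attains equality in (2). Hence, uniformly over these sales,
$$p-\rho(b(S))\to0,\qquad y_i-x^*-\delta(b(S))\to0,\qquad x_i-x^*\to0 .$$
It remains to show that the law of $b(S)$ has a limit point in $\mathcal G$.

*Step 2: the smallest factor.* Regard $G$, $G_i$ and $W_i$ as functions of $w=b(s)\in(0,1]$. Let $J=\min_{i\ge1}G_i$, so that $\max_iW_i=G/J$. By Lemma 2,
$$
w^2\le G(w),\qquad w\le G(w)/J(w)\le w+\hat\varepsilon,
$$
and the second smallest $G_i(w)$ is at most $G(w)/w$. By Helly's theorem, along a subsequence $J\to J_\infty$ pointwise. Then $G(w)\to\Gamma(w):=wJ_\infty(w)$. Note that $J_\infty>0$ and $J_\infty(1)=1$.

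*Step 3: the other factors.* Fix $w_0\in(0,1)$. Order the firms so that the numbers $a_i=G_i(w_0)$ are nondecreasing, and set $a_i=1$ for $i>n$. Along a further subsequence, $a_i\to\alpha_i$ for every $i$. By Step 2, $\alpha_1=\alpha_2=J_\infty(w_0)$.

Let $w>w_0$. If $G_i(w)>a_i$, let $v$ be the last point of the support of $G_i$ in $[w_0,w]$. By Lemma 1(c) and continuity, $W_i(v)\ge v$. So
$$G_i(w)=G_i(v)\le G(v)/v\le(1+\hat\varepsilon/w_0)\,J(w).$$
For every firm, therefore,
$$
\max\{a_i,J(w)\}\le G_i(w)\le\max\{a_i,(1+\hat\varepsilon/w_0)J(w)\}.\tag{5}
$$

Now use $G(w)/G(w_0)=\prod_iG_i(w)/a_i$. Keeping only the first two factors gives $\Gamma(w)/\Gamma(w_0)\ge(J_\infty(w)/J_\infty(w_0))^2$. Thus
$$1\le J_\infty(w)/J_\infty(w_0)\le w/w_0 .$$
As $w_0$ was arbitrary, $\log J_\infty$ is Lipschitz in $\log w$.

Suppose next that $J_\infty(w)<r<1$. Since $\prod_ia_i\ge w_0^2$, at most $2\log w_0/\log r$ firms have $a_i<r$. By (5), all other factors eventually equal one. Passing to the limit and cancelling the first factor,
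$$
\frac w{w_0}=\prod_{i\ge2}\max\Big\{1,\frac{J_\infty(w)}{\alpha_i}\Big\}.
$$
So on the interval where $J_\infty<1$, $\log w$ is a convex, piecewise linear function of $\log J_\infty$ with positive integer slopes. Call the slope $m(w)-1$, and set $m(w)=\infty$ where $J_\infty(w)=1$. Then $m$ is nondecreasing, and almost everywhere
$$\frac{d\log\Gamma}{d\log w}=1+\frac1{m(w)-1}.$$
Since $\Gamma(1)=1$, we conclude that $\Gamma=\Gamma_m$. ∎

**Proof of part (ii).** By Lemma 6, it suffices to show that $\hat g$ and $\hat\varepsilon$ vanish in probability.

Let $i$ be a contender, and let $\bar s>0$ be the top of the support of its score. Then $W_i(\bar s)=G(\bar s)\le b(\bar s)+\varepsilon$. Take bids with scores tending to $\bar s$, and let $p$ be a limit point of their prices. Lemma 1(c) and (2) give
$$k_i(\bar s+p)\le p\,(b(\bar s)+\varepsilon)\le k(\bar s+p)+\bar p\,\varepsilon .$$
That is, $c_\theta(x_i,y)-c_\theta(x^*,y)\le\bar p\,\varepsilon$ for some $y\in[x^*,\bar p]$. By Assumption 1(iii) and compactness, this difference is bounded away from zero whenever $x^*-x_i$ is. Since $\varepsilon\to0$ in probability, so does $\hat g$.

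Now fix $\eta$, and take $g$ from Lemma 3. Part (i) gives $\mathbb EN_\eta\to0$. So with probability tending to one, $N_\eta=0$, $\hat g\le g$ and $\varepsilon\le\eta$. On this event every contender has $W_i\le b+\eta$. Every other firm has $W_i=G$ on $[0,\infty)$, so it satisfies the same bound. Hence $\hat\varepsilon\le\eta$. ∎

**Proof of part (iii).** Consider distributions supported on finitely many triples $(\theta,x^*,\Gamma_m)$ with $x^*>0$ and $m$ bounded. These are weakly dense, so it suffices to realize each of them with arbitrarily many tied favorites per consumer.

For each triple, create a group of consumers and $N\ge\max m$ firms. The group values these firms' products at $x^*$ and all other products at zero. Let $J(w)=\Gamma_m(w)/w$, which increases from $J(0)=0$ to $J(1)=1$. Let $w_i=\inf\{w:m(w)\ge i\}$, with $w_i=1$ if the set is empty.

The group's $i$th firm draws $w\in[0,1]$ from the distribution function $J(\max\{w,w_i\})$. It charges $\rho(w)$, shifts its own group by $\delta(w)$, and does not advertise to anyone else.

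For almost every $w$, exactly $m(w)$ of these firms have $w_i<w$. So the product of their distribution functions is $\Gamma_m$. It follows that $W_i(\sigma(w))\le w$, with equality for $w\ge w_i$. Firms 1 and 2 have positive scores almost surely, so a nonpositive score never wins. Thus every firm, inside or outside the group, has $W_i\le b$ at these consumers.

By (2), no bid for any consumer earns a positive profit. The prescribed bids earn zero. So this is an equilibrium, and it gives each group the required contest outcome. Let $N\to\infty$ along a diagonal sequence. ∎

## Appendix B: Proofs of results in Sections 5 and 6

**Proof of Proposition 2.** Part (i) follows from Theorem 2, the bound $\bar p$ on prices paid, and the inequalities $w^2\le\Gamma(w)\le w$. Here we use that $\rho=(k/k')\circ\delta$ is nondecreasing, by log-concavity.

For (ii), the cost $\lambda k$ has shift $\delta(w/\lambda)$ and break-even price $\lambda k(\delta(w/\lambda))/w=\rho(w/\lambda)$.

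For (iii), personalized prices make each consumer a one-type market. Apply Theorem 2(ii) to such markets. For each $\eta$ there must be $K$ and $g$ such that any consumer with $K$ products within $g$ of her favorite is within $\eta$ of a contest outcome. Otherwise one could form a thick sequence violating the theorem. Conversely, the equilibria constructed for Theorem 2(iii) survive personalized pricing, since no bid for any consumer is profitable. ∎

**Proof of Theorem 3.** Under any regime, profits are nonnegative and a sale at a price above $\bar p$ loses money. So sales occur only at prices at most $\bar p$, and $\Pi,C\le R\le\bar p$.

(i) Fix $t>0$. A firm that charges $t$ and does not advertise wins whenever $x_i\ge x^*-t$ and $S<-2t$. Summing these deviations,
$$
\bar p\ge Kt\;\mathbb P\big(S<-2t,\ \text{and at least $K$ products have }x_i\ge x^*-t\big).
$$
By thickness, $\mathbb P(S<-2t)\to0$.

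Take the realized equilibrium plans, and replace each price by $\min\{\bar p,(p_i-2t)^+\}$. Every sale with $S\ge-2t$ and $p_i\ge 2t$ now counts in the objective defining $\Lambda$. Taking expectations,
$$R-2t-\bar p\,\mathbb P(S<-2t)-\lambda C\le\Lambda(\lambda).$$
Since $C\le R$, we get $(1-\lambda)\limsup R\le2t$. Let $t\downarrow0$.

(ii) Take any prices and plans admissible in the definition of $\Lambda$, and fix $t>0$. Let firm $i$ deviate to its plan in this profile, at price $(p_i-t)^+$. Define $D$ from the equilibrium plans as in Section A.2. If $p_i\ge t$, the firm wins whenever $y_i-p_i\ge x^*$ and $D<t$. Summing over firms and taking the supremum,
$$
\Lambda(1)\le\Pi+t+\bar p\,\mathbb P(D\ge t)\le R+t+\bar pR/\underline k(t).
$$
Let $R\to0$, and then let $t\downarrow0$. ∎

**Proof of Proposition 3.** For $z\ge0$,
$$\mathbb P(x_i+z\ge x^*)=\int_0^1\min\{1,x+z\}^{n-1}dx\le z+1/n .$$
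Conditioning on a signal multiplies this probability by at most $L$. Given its signal, a firm with shift $d$ and any price therefore contributes at most
$$L\,(d^2/4+d/n)-\lambda ad^2/2$$
to $\Lambda(\lambda)$. If $L<2a$, choose $\lambda\in(L/(2a),1)$. Each contribution is then $O(n^{-2})$, so $\Lambda(\lambda)=O(1/n)$ and Theorem 3(i) applies.

If $L>2a$, let firm 1 receive a report of whether $x_1\ge1-z$ that is correct with probability $L/(1+L)$. Let it charge $z$ and shift by $2z$ after a positive report. Then, for every $n$,
$$\Lambda(1)\ge\frac{z^2}{1+L}\Big[L-2a\big(1+(L-1)z\big)\Big].$$
This is positive for small $z$. The last display in the proof of Theorem 3 then bounds $R$ away from zero. ∎

## Appendix C: Existence

We use the following result of Reny (1999, Proposition 5.1 and Corollary 5.2). A game with compact metric action sets and bounded measurable payoffs has a mixed equilibrium if the sum of payoffs is upper semicontinuous and the mixed extension is *payoff secure*. Payoff security means that, at each profile and for each $\eta>0$, every player has a strategy that earns at least its current payoff minus $\eta$ against all nearby rival profiles.

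**Finitely many types.** Suppose $\mu$ has finite support. Let an action be a price in $[0,\bar p]$ and a final valuation in $[x_i,\bar p]$ for each type. Larger prices and valuations are never profitable. Ties favor the highest price, so the sum of payoffs is upper semicontinuous.

The payoff a firm would get if it lost all ties is lower semicontinuous in its rivals' strategies. After a small price cut, this payoff is nearly as large as its original payoff, or larger. At price zero its payoff does not depend on rivals. So the mixed extension is payoff secure, and an equilibrium exists.

The same argument applies for any $\mu$ when shifts depend on finite-valued signals, since integration preserves these semicontinuity properties.

**General markets.** Let $z=(\theta,x,\nu_1,\dots,\nu_n)$, where $\nu_i$ is a law of $(p_i,y_i)$ on $[0,\bar p]^2$ with $y_i\ge x_i$. The space of such $z$ is compact. Total profit $\Phi(z)$ from a consumer is upper semicontinuous in $z$. The value $V_i(p,z)$ is lower semicontinuous in $z$, because it is the supremum over $y_i$ of the profit from losing all ties.

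Approximate $\mu$ weakly by finitely supported distributions, and take an equilibrium for each. These induce laws $\xi_j$ of $z$ such that, for all prices $p_1,\dots,p_n$,
$$
\int\Phi\,d\xi_j\ge\sum_i\int V_i(p_i,z)\,d\xi_j .
$$
Pass to a subsequence along which $\xi_j\to\xi$ and each firm's price distribution converges to some $H_i$. By semicontinuity, the inequality holds for $\xi$. Moreover, $(\theta,x)$ has law $\mu$ under $\xi$, and $\nu_i$ has price marginal $H_i$ almost surely.

Use the label $\ell$ to write $z$ as a measurable function of $\omega$ with law $\xi$. Let firm $i$ draw its price from $H_i$, and then draw $y_i$ from $\nu_i$ conditional on that price. By the inequality, the sum of profits is at least the sum of best-response values. No firm's profit exceeds its best-response value, so every firm is best responding. This proves Proposition 1. ∎

## References

Anderson, S., A. Baik, and N. Larson (2015). Personalized pricing and advertising: An asymmetric equilibrium analysis. *Games and Economic Behavior* 92.

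Baye, M., D. Kovenock, and C. de Vries (1996). The all-pay auction with complete information. *Economic Theory* 8.

Bloch, F., and D. Manceau (1999). Persuasive advertising in Hotelling's model of product differentiation. *International Journal of Industrial Organization* 17.

Butters, G. (1977). Equilibrium distributions of sales and advertising prices. *Review of Economic Studies* 44.

Che, Y.-K., and I. Gale (2003). Optimal design of research contests. *American Economic Review* 93.

Chen, Y., Y. Joshi, J. Raju, and Z. J. Zhang (2009). A theory of combative advertising. *Marketing Science* 28.

Dai, Y., and A. Koh (2024). Flexible demand manipulation. arXiv:2410.24191.

Dixit, A., and V. Norman (1978). Advertising and welfare. *Bell Journal of Economics* 9.

Dorfman, R., and P. Steiner (1954). Optimal advertising and optimal quality. *American Economic Review* 44.

Gabaix, X., D. Laibson, D. Li, H. Li, S. Resnick, and C. de Vries (2016). The impact of competition on prices with numerous firms. *Journal of Economic Theory* 165.

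Hwang, I., K. Kim, and R. Boleslavsky (forthcoming). Competitive advertising and pricing. *Review of Economic Studies*.

Perloff, J., and S. Salop (1985). Equilibrium with product differentiation. *Review of Economic Studies* 52.

Reny, P. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. *Econometrica* 67.

Roughgarden, T. (2015). Intrinsic robustness of the price of anarchy. *Journal of the ACM* 62.

Spiegler, R. (2006). Competition over agents with boundedly rational expectations. *Theoretical Economics* 1.

Sutton, J. (1991). *Sunk Costs and Market Structure*. MIT Press.

Whitmeyer, M. (2026). Distributional competition. arXiv:2601.22112.
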